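\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oZ}{\overline{\mathbb{Z}}}
\newcommand{\Const}{\operatorname{Const}}
\newcommand{\cf}{\operatorname{cf}}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short construction of countably compact $\R$-rigid spaces]{A short construction of regular separable countably compact $\R$-rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Call a space $X$ {\em $Y$-rigid} when the only continuous maps from $X$ to $Y$ are the constant ones. We give a short proof of the theorem of Bardyla and Zdomskyy that every separable regular non-normal (totally) countably compact space embeds into a regular separable (totally) countably compact $\R$-rigid space. Our space is defined by one formula and is a continuous image of a countable product, so it is countably compact from the start. Non-normality is not needed. The same formula gives their other rigid spaces under weaker assumptions, in particular an $\R$-rigid Nyikos space under $\mathfrak t=\w_1$. It also gives a ZFC example of a regular separable sequentially compact $\R$-rigid space, which answers one of their questions.
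\end{abstract}
\maketitle

\section{Introduction}

Regular $\R$-rigid spaces with more than one point go back to Hewitt~\cite{Hew} and Nov\'ak~\cite{Nov}. General methods of producing them were found by Herrlich~\cite{Her} and van Douwen~\cite{vD}, and simple separable examples are described in~\cite{CW}. Tzannes asked whether rigidity is compatible with countable compactness.

\begin{problem}[{\cite[Problem C65]{Prob}}]\label{p1}
Can a regular $\R$-rigid space with more than one point be countably compact? Can it also be separable and first countable?
\end{problem}

Bardyla and Osipov~\cite{BO} settled the first part. The separable case was solved by Bardyla and Zdomskyy, who proved the following theorem. (We use the numbering of the arXiv version of~\cite{BZ}.)

\begin{theorem}[{\cite[Theorem 3.4]{BZ}}]\label{BZ}
If $X$ is separable, regular, non-normal and (totally) countably compact, then $X$ is a subspace of a regular separable (totally) countably compact $\R$-rigid space.
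\end{theorem}

Their proof begins with the Jones machine~\cite{J}, which supplies two points that no real-valued function separates. A version of van Douwen's construction then makes the space rigid, but destroys countable compactness. To restore it they pass to a subspace of the Wallman extension, after showing that the rigid space has property $D$ and that its countable closed discrete sets form a P-ideal.

Regular separable first countable countably compact spaces are known as {\em Nyikos} spaces. An $\R$-rigid Nyikos space was obtained in \cite[Theorem 5.2]{BZ} from $\w_1=\mathfrak t<\mathfrak b=\mathfrak c$ and a simple $P_{\mathfrak c}$-point, and later by Bardyla, Nyikos and Zdomskyy~\cite{BNZ} from $\w_1<\mathfrak b=\mathfrak s=\mathfrak c$. In both papers countable compactness is again arranged afterwards, this time by a recursion of length $\mathfrak c$. The following question was left open in~\cite{BZ}.

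\begin{problem}[{\cite[Problem 6]{BZ}}]\label{p2}
Does ZFC prove that some regular separable sequentially compact space with more than one point is $\R$-rigid?
\end{problem}

In this paper we prove Theorem~\ref{BZ} without ever losing countable compactness, see Theorem~\ref{main}. We keep the Jones machine and replace all the later steps by Lemmas~\ref{ext} and~\ref{rigid}. They turn a space $J$ with two inseparable points into a regular rigid extension of $X$ which is a continuous image of $X\times J^\w$. The proof is complete at the end of Section~\ref{ZFC} and uses only textbook facts.

The last two sections apply the same lemmas to other spaces $J$. Theorem~\ref{kappa} recovers the results of~\cite{BZ} on targets of pseudocharacter $\leq\kappa$, with the assumption on towers weakened to $\kappa^+<\mathfrak c$. Theorem~\ref{seq} solves Problem~\ref{p2} affirmatively. Corollary~\ref{t} gives an $\R$-rigid Nyikos space from $\mathfrak t=\w_1$ alone. The theorems of \cite{BNZ,BZ} on embedding spaces that are not countably compact are neither used nor reproved.

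Regular spaces are assumed to be $T_1$. For undefined terminology we refer to~\cite{int,Eng,Kun}.

\section{A product version of Herrlich's extension}\label{H}

Let $J$ be a regular space with distinct points $a,b$. As in~\cite{BZ}, $\Const(J)_{a,b}$ is the class of those $T_1$ spaces $Y$ for which every continuous map $J\to Y$ takes the same value at $a$ and $b$.

If $Y\in\Const(J)_{a,b}$ and we collapse $X\times\{b\}\subset X\times J$ to a point, then every continuous map into $Y$ becomes constant on $X\times\{a\}$. This idea underlies Herrlich's construction~\cite{Her}, where such a step is iterated along an increasing sequence of spaces. We perform all the collapses at once inside a countable product.

For a space $S$ let $S^*=S\cup\{*\}$, where $*$ is a new point and the open sets are $S^*$ and the open subsets of $S$. Then $F\cup\{*\}$ is closed in $S^*$ for each closed $F\subset S$. If $S$ is $T_0$ or first countable, then so is $S^*$.

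Fix a nonempty regular space $X$. Put $X_0=X$ and $X_i=J$ for $i\geq1$. We say that a sequence $x\in\prod_{i\in\w}X_i^*$ {\em collapses at} $i\in\w$ if
$$(x_{i+1},x_{i+2},x_{i+3},\dots)=(b,a,a,\dots).$$
A sequence collapses at no more than one index. Our extension is the subspace
$$R_{a,b}(X,J)=\Big\{x\in\prod_{i\in\w}X_i^*\ \Big|\ \hbox{for every } i\in\w,\ \ x_i=*\ \hbox{ iff }\ x\hbox{ collapses at } i\Big\}$$
of the Tychonoff product. In this section we denote it by $R$. The sets
$$[i,U]=\{x\in R\mid x_i\in U\},\qquad i\in\w,\quad U\hbox{ open in }X_i,$$
generate its topology. Define $q:\prod_{i\in\w}X_i\to R$ as follows. If $z$ collapses at $i$, then $q(z)$ is $z$ with the $i$-th coordinate replaced by $*$. This sequence still collapses at $i$, hence at no other index, so it lies in $R$. If $z$ collapses nowhere, then $q(z)=z$.

\begin{lemma}\label{ext}
The map $q$ is continuous and onto. The space $R$ is regular, has more than one point, and contains a copy of $X$. It is first countable whenever $X$ and $J$ are.
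\end{lemma}

\begin{proof}
A point of $R$ without stars is its own preimage. Any other point has exactly one star, and replacing the star by an arbitrary point of the corresponding factor gives a preimage. The set
$$q^{-1}([i,U])=\{z\mid z_i\in U\hbox{ and }(z_{i+1},z_{i+2},\dots)\neq(b,a,a,\dots)\}$$
is open, so $q$ is continuous. The space $R$ contains the copy $X\times\{(a,a,\dots)\}$ of $X$ and the further point $(*,b,a,a,\dots)$. As a subspace of $\prod_{i\in\w}X_i^*$, it is $T_0$, and it is first countable if $X$ and $J$ are.

For regularity it now suffices to find, given $x\in[i,U]$, a closed neighborhood of $x$ inside $[i,U]$. Put $t_{i+1}=b$ and $t_j=a$ for $j>i+1$. Since $x_i\neq*$, there is $j>i$ with $x_j\neq t_j$. We may assume that $x_j\neq *$, for otherwise $x_{j+1}=b\neq t_{j+1}$ and we take $j+1$ instead. Choose a closed neighborhood $V\subset U$ of $x_i$ in $X_i$ and a closed neighborhood $W$ of $x_j$ in $J$ with $t_j\notin W$. Then
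$$C=\{y\in R\mid y_i\in V\cup\{*\}\hbox{ and }y_j\in W\cup\{*\}\}$$
is a closed neighborhood of $x$. If $y\in C$, then $y_j\neq t_j$, so $y$ does not collapse at $i$, and therefore $y_i\neq*$. Hence $C\subset[i,U]$.
\end{proof}

\begin{lemma}\label{rigid}
The space $R$ is $Y$-rigid for every $Y\in\Const(J)_{a,b}$.
\end{lemma}

\begin{proof}
Let $f:R\to Y$ be continuous and $g=f\circ q$. For any $n\in\w$, $s\in\prod_{i<n}X_i$ and $u,v\in X_n$ we have
$$g(s,u,a,a,\dots)=g(s,u,b,a,\dots)=g(s,v,b,a,\dots)=g(s,v,a,a,\dots),$$
where the dots stand for $a$'s. The outer equalities hold because $g$ is a continuous function of the coordinate $n+1$ and $Y\in\Const(J)_{a,b}$. The middle one holds because $q$ sends both sequences to $(s,*,b,a,\dots)$.

Given a sequence that is eventually equal to $a$, we can thus change its coordinates $n\geq1$ to $a$, one at a time from right to left, and finally change the coordinate $0$ at will, without changing the value of $g$. So $g$ is constant on the dense set of all such sequences. Since $Y$ is $T_1$, the map $g$ is constant, and so is $f$.
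\end{proof}

The spaces $J$ will come from the Jones machine~\cite{J}, for which we include a proof. Let $A,B$ be disjoint nonempty closed subsets of a regular space $P$. In $P\times\Z$ glue $(x,n)$ to $(x,n+1)$ whenever $x\in A$ and $n$ is even, or $x\in B$ and $n$ is odd. Let $\pi:P\times\Z\to Q$ be the quotient map, and add two new points to get $J(P)=Q\cup\{a,b\}$. Give $\oZ=\Z\cup\{\pm\infty\}$ the order topology and extend $\pi$ to $P\times\oZ$ by $\pi(x,-\infty)=a$ and $\pi(x,+\infty)=b$. For $k\in\Z$ put
$$L_k=\pi(P\times[-\infty,k])\qquad\hbox{and}\qquad M_k=\pi(P\times[k,+\infty]).$$
A set $O\subset J(P)$ is declared open if $O\cap Q$ is open in $Q$, $O$ includes some $L_k$ in case $a\in O$, and $O$ includes some $M_k$ in case $b\in O$. Then $\pi:P\times\oZ\to J(P)$ is a continuous surjection.

\begin{lemma}\label{jones}
The space $J(P)$ is regular, and it is first countable if $P$ is. A $T_1$ space $Y$ belongs to $\Const(J(P))_{a,b}$ provided that $F(A)\cap F(B)\neq\emptyset$ for every continuous $F:P\to Y^{\Z}$.
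\end{lemma}

\begin{proof}
The saturation of a closed subset of $P\times\Z$ meets each $P\times\{n\}$ in a union of three closed sets. So $P\times\Z\to Q$ is a closed map whose fibers have at most two points. Such maps preserve regularity and first countability, see \cite[\S3.7]{Eng}. Since $L_k\cap M_{k+2}=\emptyset$, the sets $L_k$ and $M_k$ are closed in $J(P)$. Since $L_k\cup M_{k+1}=J(P)$, they form countable bases of closed neighborhoods at $a$ and $b$, with intersections $\{a\}$ and $\{b\}$. Each point of $Q$ has a closed neighborhood $L_k\cap M_{-k}$ contained in $Q$. The first assertion follows.

Given a continuous $f:J(P)\to Y$, put $F(x)=(f(\pi(x,n)))_{n\in\Z}$. Pick $u\in A$ and $v\in B$ with $F(u)=F(v)=(y_n)_{n\in\Z}$. The gluing at $u$ gives $y_n=y_{n+1}$ for even $n$, and the gluing at $v$ gives it for odd $n$. Hence the closed set $f^{-1}(y_0)$ meets every $L_k$ and every $M_k$, so it contains $a$ and $b$.
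\end{proof}

\section{Separable countably compact $\R$-rigid extensions in ZFC}\label{ZFC}

Total countable compactness means that every infinite set has an infinite subset whose closure is compact. For Hausdorff spaces this says that every sequence has a subsequence lying in a compact set. We need two lemmas, the first of which is standard.

\begin{lemma}\label{prod}
Let $X$ and $T$ be Hausdorff spaces, with $X$ (totally) countably compact and $T$ totally countably compact. Then every continuous Hausdorff image of $X\times T^\w$ is (totally) countably compact.
\end{lemma}

\begin{proof}
By diagonalization, any sequence in $X\times T^\w$ has a subsequence lying in $X\times\prod_{i\in\w}C_i$ for some compact sets $C_i\subset T$. The product of $X$ and a compact space is (totally) countably compact, hence so is $X\times T^\w$. Both properties pass to continuous Hausdorff images, as one sees by lifting sequences.
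\end{proof}

Let $K$ be a separable compact Hausdorff space, and let $p\in K$ be a non-isolated point which is not the limit of any sequence in $N=K\setminus\{p\}$. Then $p$ is not a $G_\delta$-point, since otherwise $K$ would have a countable base at $p$. The space $N$ is separable. It is also totally countably compact, because each sequence in $N$ has a subsequence avoiding an open neighborhood of $p$. Denote by $J(K,p)$ the space $J(P)$ built from
$$P=N\times K,\qquad A=\{(x,x)\mid x\in N\},\qquad B=N\times\{p\}.$$
It is regular by Lemma~\ref{jones}. Being a continuous image of $N\times K\times\oZ$, it is separable and totally countably compact.

The next lemma adapts the familiar proof that $\w_1\times(\w_1+1)$ is not normal.

\begin{lemma}\label{diag}
Every Hausdorff space $Y$ of countable pseudocharacter belongs to $\Const(J(K,p))_{a,b}$.
\end{lemma}

\begin{proof}
Let $F:N\times K\to Y^\Z$ be continuous. By Lemma~\ref{jones}, it is enough to find $x\in N$ with $F(x,x)=F(x,p)$. For $u\in N$ the set
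$$H(u)=\{v\in K\mid F(u,v)=F(u,p)\}$$
is a closed $G_\delta$-set containing $p$. As $p$ is not a $G_\delta$-point, we can recursively choose $x_n\in N\cap\bigcap_{m<n}H(x_m)$. Let $x\in N$ be a cluster point of this sequence. Then $x\in H(x_m)$ for all $m$. So the continuous maps $F(\cdot,x)$ and $F(\cdot,p)$ agree at every $x_m$. Since $Y^\Z$ is Hausdorff, they agree at $x$.
\end{proof}

We can now prove Theorem~\ref{BZ}, without the assumption of non-normality.

\begin{theorem}\label{main}
Every separable regular (totally) countably compact space $X$ embeds into a regular separable (totally) countably compact space which is $\R$-rigid, and indeed $Y$-rigid for every Hausdorff space $Y$ of countable pseudocharacter.
\end{theorem}

\begin{proof}
We may assume that $X\neq\emptyset$. Fix any $p\in\beta\w\setminus\w$. Since $\beta\w$ has no nontrivial convergent sequences, the space $J=J(\beta\w,p)$ is defined. Put $R=R_{a,b}(X,J)$. By Lemma~\ref{ext}, $R$ is regular, contains $X$, and is a continuous image of $X\times J^\w$. Thus it is separable, and it is (totally) countably compact by Lemma~\ref{prod}. Its rigidity follows from Lemmas~\ref{diag} and~\ref{rigid}.
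\end{proof}

\begin{remark}
The space $\beta\w\setminus\{p\}$ also appears in \cite[Example 3.5]{BZ}, where $p$ has to be chosen so that this space is non-normal. Multiplying by $\beta\w$ lets us use any free ultrafilter.
\end{remark}

\section{A generalization without towers}

In \cite[Theorem 4.3]{BZ} rigidity with respect to all $T_1$ spaces of pseudocharacter $\leq\kappa$ is derived from a maximal tower of regular length $>\kappa^+$. A tower has length at most $\mathfrak c$, and we show that the inequality $\kappa^+<\mathfrak c$ is already enough. Only the choice of $(K,p)$ changes. Convergent transfinite sequences in compacta of the following kind are well known, cf.~\cite{BSV,JS}.

\begin{lemma}\label{abs}
For every uncountable cardinal $\lambda\leq\mathfrak c$ there are a separable compact Hausdorff space $K$ without nontrivial convergent sequences and distinct points $p_\alpha\in K$, $\alpha\leq\lambda$, such that $(p_\alpha)_{\alpha<\delta}$ converges to $p_\delta$ whenever $\delta\leq\lambda$ has uncountable cofinality.
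\end{lemma}

\begin{proof}
Let $K$ be the Stone space of the complete Boolean algebra $\mathcal B$ of regular open subsets of the Cantor cube $2^\lambda$. It is extremally disconnected, so it has no nontrivial convergent sequences~\cite{Gl}. Since $\lambda\leq\mathfrak c$, the cube has a countable dense set $D$. Extending each filter $\{U\in\mathcal B\mid d\in U\}$, $d\in D$, to an ultrafilter gives a countable dense subset of $K$.

For $\alpha\leq\lambda$ let $h_\alpha$ be the homeomorphism of $2^\lambda$ that flips the coordinates in $[\alpha,\lambda)$. Fix $r\in K$ and put $p_\alpha=\{U\in\mathcal B\mid h_\alpha(U)\in r\}$. If $\alpha<\beta\leq\lambda$, then $\{x\in 2^\lambda\mid x_\alpha=0\}$ belongs to exactly one of $p_\alpha$ and $p_\beta$, so $p_\alpha\neq p_\beta$.

Let $\cf(\delta)>\w$ and $U\in p_\delta$. A maximal disjoint family of basic clopen subsets of $U$ is countable, and $U$ is the interior of the closure of its union. Hence $U$ depends on a countable set $S$ of coordinates. For all sufficiently large $\alpha<\delta$ we have $S\cap[\alpha,\delta)=\emptyset$. Then $h_\alpha(U)=h_\delta(U)$, and so $U\in p_\alpha$.
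\end{proof}

\begin{theorem}\label{kappa}
Let $\kappa$ be an infinite cardinal with $\kappa^+<\mathfrak c$. Then every separable regular (totally) countably compact space embeds into a regular separable (totally) countably compact space which is $Y$-rigid for every $T_1$ space $Y$ of pseudocharacter $\leq\kappa$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{abs} to $\lambda=\kappa^{++}$ and put $p=p_\lambda$ and $N=K\setminus\{p\}$. The point $p$ is non-isolated, so $J=J(K,p)$ is defined. Once we know that every $Y$ as in the statement belongs to $\Const(J)_{a,b}$, the proof of Theorem~\ref{main} applies to this $J$.

Let $F:N\times K\to Y^\Z$ be continuous. Points of $Y^\Z$ are intersections of $\kappa$ open sets. Therefore, if $\cf(\delta)>\kappa$ and $g$ is a continuous map from a neighborhood of $p_\delta$ to $Y^\Z$, then
\begin{equation}\label{ev}
g(p_\alpha)=g(p_\delta)\quad\hbox{for all sufficiently large }\alpha<\delta.
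\end{equation}
In particular, for each $\alpha<\lambda$ there is $\varphi(\alpha)<\lambda$ such that $F(p_\alpha,p_\beta)=F(p_\alpha,p)$ for all $\beta\in[\varphi(\alpha),\lambda)$. Choose $\delta<\lambda$ of cofinality $\kappa^+$ which is closed under $\varphi$. Applying~\eqref{ev} to $F(\cdot,p_\delta)$ and $F(\cdot,p)$, we find $\alpha<\delta$ with
$$F(p_\delta,p_\delta)=F(p_\alpha,p_\delta)=F(p_\alpha,p)=F(p_\delta,p).$$
Thus $F(A)\cap F(B)\neq\emptyset$, and Lemma~\ref{jones} completes the proof.
\end{proof}

The equality $\mathfrak c=\aleph_{\w_1}$ is consistent with ZFC~\cite{Kun}, so the next corollary implies \cite[Theorem 4.6]{BZ}.

\begin{corollary}
If $\mathfrak c$ is a limit cardinal, then for each $\kappa<\mathfrak c$ some regular separable totally countably compact space with more than one point is $Y$-rigid for all $T_1$ spaces $Y$ of pseudocharacter $\leq\kappa$.
\end{corollary}

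\begin{remark}
Problem 5 of~\cite{BZ} asks whether such a space exists for $\kappa=\w$ under CH. Theorem~\ref{main} gives one for Hausdorff targets. We do not know the answer for arbitrary $T_1$ targets.
\end{remark}

\section{Sequentially compact spaces and Nyikos spaces}

Sequential compactness is preserved by countable products and continuous images. Hence $J(P)$ is sequentially compact if $P$ is, and $R_{a,b}(X,J)$ is sequentially compact if $X$ and $J$ are. We first use this to solve Problem~\ref{p2}. The product $N\times K$ below is the one used in \cite[Theorem 5.1]{BZ} to obtain a non-Tychonoff example.

\begin{theorem}\label{seq}
Every separable regular sequentially compact space $X$ embeds into a regular separable sequentially compact $\R$-rigid space.
\end{theorem}

\begin{proof}
Franklin and Rajagopalan~\cite{FR} constructed in ZFC a non-compact, separable, locally compact, sequentially compact Hausdorff space $N$, see also \cite[Example 7.1]{int}. Its one-point compactification $K=N\cup\{p\}$ is sequentially compact, $p$ is non-isolated, and no sequence in $N$ converges to $p$. So $J=J(K,p)$ is defined and sequentially compact. For $X\neq\emptyset$ the space $R_{a,b}(X,J)$ is as required by Lemmas~\ref{ext}, \ref{rigid} and~\ref{diag}.
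\end{proof}

By Urysohn's lemma, an $\R$-rigid Nyikos space with more than one point is non-normal. Non-normality turns out to be the only thing needed to construct one.

\begin{theorem}\label{nyikos}
If there exists a non-normal Nyikos space, then every Nyikos space $X$ embeds into an $\R$-rigid Nyikos space.
\end{theorem}

\begin{proof}
Let $A,B$ be disjoint closed subsets of a Nyikos space $P$ which have no disjoint open neighborhoods. For a continuous $F:P\to\R^\Z$ the sets $F(A)$ and $F(B)$ are countably compact and metrizable, hence compact. If they were disjoint, they would have disjoint open neighborhoods, whose preimages would separate $A$ and $B$. So $\R\in\Const(J(P))_{a,b}$ by Lemma~\ref{jones}.

Nyikos spaces are sequentially compact. Hence for $X\neq\emptyset$ the space $R_{a,b}(X,J(P))$ is separable and sequentially compact. It is regular, first countable and contains $X$ by Lemmas~\ref{jones} and~\ref{ext}, and it is $\R$-rigid by Lemma~\ref{rigid}.
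\end{proof}

Nyikos and Vaughan~\cite{NV} proved that $\mathfrak t=\w_1$ implies the existence of a non-normal Nyikos space. Their space is also the starting point of \cite[Theorem 5.2]{BZ}, and we obtain that theorem with its other assumptions removed.

\begin{corollary}\label{t}
If $\mathfrak t=\w_1$, in particular under CH, there is an $\R$-rigid Nyikos space with more than one point.
\end{corollary}

By Theorem~\ref{nyikos}, the strongest form of Problem~\ref{p1} is equivalent to the following question, which we do not settle.

\begin{problem}
Does ZFC prove that there is a non-normal Nyikos space?
\end{problem}

\end{document}
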